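\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\sD}{\mathsf D}
\newcommand{\coh}{\mathsf{coh}\,}
\newcommand{\Qcoh}{\mathsf{Qcoh}\,}
\newcommand{\fmod}{\mathsf{mod}\,}
\newcommand{\Fol}{\bar F}
\newcommand{\Sol}{\bar S}
\newcommand{\Tol}{\bar T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
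\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Tilting bundles on geometrically rational surfaces]{Tilting bundles on geometrically rational surfaces over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a smooth projective geometrically rational surface over any field $F$. We prove that there is an equivalence
$$\sD^b(\coh S)\equiv\sD^b(\fmod A)$$
with $A$ a finite dimensional $F$-algebra if and only if $S$ has a minimal model of degree at least five. In that case $S$ has a tilting bundle, and otherwise it does not even have a silting object. The existence of a tilting bundle is therefore a birational invariant of such surfaces. It is not a stable birational invariant.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$, of any characteristic and not necessarily perfect. Let $\Fol$ be an algebraic closure, $F^s\subset\Fol$ the separable closure, and $\Gamma=\Aut(\Fol/F)$.

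Surfaces are smooth, projective and geometrically integral. The letter $S$ always stands for a surface over $F$ such that
$$\Sol=S\times_{\Spec F}\Spec\Fol$$
is rational. The {\sf degree} of $S$ is $K_S^2$. An object $T$ of $\sD^b(\coh S)$ is {\sf silting} if it generates $\sD^b(\coh S)$ as a thick subcategory and $\Ext^i(T,T)=0$ for $i>0$. A {\sf tilting bundle} is a locally free sheaf that is silting. We write $\Tol$ for the pullback of $T$ to $\Sol$.

Blunk, Sierra and Smith \cite{BSS} constructed a tilting bundle on every del Pezzo surface of degree six over $F$. Auel and Bernardara \cite{AB} treated all del Pezzo surfaces of degree at least five, and Hille and Perling \cite{HP} all rational surfaces over an algebraically closed field. We determine exactly how far the theorem of \cite{BSS} extends among geometrically rational surfaces. Theorem~\ref{thm.main} says that
\begin{align*}
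S\text{ has a tilting bundle}
&\iff \sD^b(\coh S)\equiv\sD^b(\fmod A)\text{ with }\dim_FA<\infty\\
&\iff S\text{ has a silting object}\\
&\iff S\text{ has a minimal model of degree}\ge5 .
\end{align*}

The existence half is assembled from known constructions; in particular, its blowup step is a special case of a theorem of Bakhtary \cite{Ba}. The new part is the converse.

The closest earlier results in that direction concern semiorthogonal decompositions. Auel and Bernardara \cite{AB} show that their decompositions into semisimple pieces have no analogue on del Pezzo surfaces of Picard rank one and degree at most four. Vial \cite{Vi} proves that, over a perfect field, a full exceptional collection whose members have endomorphism ring $F$ forces $S$ to be $F$-rational. Elagin, Schneider and Shinder \cite{ESS}, again over a perfect field, attach a canonical decomposition to $S$. They show that its pieces are all derived categories of division algebras exactly when $S$ is birational to a del Pezzo surface or conic bundle of degree at least five. These results do not exclude tilting bundles, whose summands need not be exceptional or admit any semiorthogonal ordering. The usual numerical test, that $K_0(\Sol)$ be a permutation $\Gamma$-module, is not enough either (Corollary~\ref{cor.stable}).

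Our obstruction, Theorem~\ref{thm.obstruction}, does not require $T$ to generate. Suppose that $\pi:S\to S_0$ is a minimal model of degree at most four and that $\Ext^1(T,T)=\Ext^2(T,T)=0$. Then $\pi_*c_1(P)$ is $\Gamma$-invariant for every direct summand $P$ of $\Tol$. To prove this we deform $S$, keeping the Galois action on its Picard lattice, until the canonical class is negative on every rational curve. On the deformed surface, $\Tol$ can be cut into Galois orbits of mutually orthogonal exceptional sheaves. A lattice computation shows that such orbits contribute only invariant classes on $\Sol_0$.

Geometric rationality is a hypothesis throughout. We do not address whether it follows from the existence of a tilting bundle; for that question and related ones see \cite{HP,BS,LZ}.

\section{Minimal models and the Picard lattice of $\Sol$}

A surface $S_0$ is {\sf minimal} if no $\Gamma$-orbit of $(-1)$-curves on $\Sol_0$ consists of pairwise disjoint curves. A {\sf minimal model} of $S$ is a morphism $\pi:S\to S_0$ to a minimal surface that is a composition of blowups of closed points with separable residue fields. One exists, because $(-1)$-curves are defined over $F^s$ and an orbit of disjoint ones can be contracted over $F$. We use the following classification.

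\begin{thm}[Iskovskikh \cite{Is}, Coombes \cite{Co}]\label{thm.class}
Let $S_0$ be a minimal geometrically rational surface of degree $d$. Then either
\begin{enumerate}
\item $S_0$ is a del Pezzo surface and $\Pic S_0$ has rank one, or
\item $\Pic S_0$ has rank two and $S_0$ is a conic bundle with $8-d$ singular geometric fibres, each a pair of $(-1)$-curves meeting transversally in one point.
\end{enumerate}
If $d\ge5$, then over $F^s$ the surface $S_0$ becomes $\PP^2$, a Hirzebruch surface $\FF_e$ with $e\geq 0$, or the blowup of $\PP^2$ at three or four rational points, no three collinear.
\end{thm}

The lattice $\Pic\Sol$ is unimodular of rank $10-K_S^2$, and $\Gamma$ acts on it through a finite group of isometries. For $D\in\Pic\Sol$ let $\av(D)\in\Pic\Sol\otimes\QQ$ be the average of its orbit. This is the orthogonal projection of $D$ to the invariant subspace $\Pic S\otimes\QQ$. We call $D$ {\sf nearly invariant} if
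$$-\big(D-\av(D)\big)^2<1 .$$
Let $\Lambda(S)\subset\Pic\Sol$ be the subgroup generated by the nearly invariant classes. It depends only on the lattice and on the image of $\Gamma$ in its isometry group.

Write $\chi(-,-)$ for the Euler form on $K_0(\Sol)$.

\begin{lemma}\label{lem.orbit}
Let $g_1,\dots,g_m$ be a $\Gamma$-orbit in $K_0(\Sol)$ with $\chi(g_i,g_j)=\delta_{ij}$. Then each $c_1(g_i)$ is nearly invariant.
\end{lemma}

\begin{proof}
The rational class $a=g_i-\frac1m\sum_jg_j$ has rank zero, so Riemann--Roch gives $-c_1(a)^2=\chi(a,a)=1-\frac1m$. Finally, $c_1(a)=c_1(g_i)-\av(c_1(g_i))$.
\end{proof}

The next lemma is the source of the bound five.

\begin{lemma}\label{lem.lattice}
Let $\pi:S\to S_0$ be a minimal model of degree $d\le4$. Then every element of $\pi_*\Lambda(S)$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
Any $v\in\Pic\Sol\otimes\QQ$ is the orthogonal sum of $\pi^*\pi_*v$ and a combination of contracted curves. Hence $-(\pi_*v)^2\le-v^2$. Since $\pi_*$ commutes with $\av$, it takes nearly invariant classes to nearly invariant classes.

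It therefore suffices to take $D\in\Pic\Sol_0$ with $w=D-\av(D)\ne0$ and to show that $-w^2\ge1$. The class $w$ is orthogonal to an invariant ample class, so $-w^2>0$ by the Hodge index theorem. Put $K=K_{S_0}$.

In case (1) of Theorem~\ref{thm.class}, $K$ spans the invariant subspace. Adding a multiple of $K$ to $D$ does not change $w$, so we may assume that $a=D\cdot K$ satisfies $0\le a<d$. Since $D^2\equiv a\pmod2$,
$$-w^2=\frac{a^2}{d}-D^2\ \in\ -\frac{a(d-a)}d+2\ZZ .$$
Here $0\le a(d-a)/d\le d/4\le1$, so every positive element of this coset is at least $1$.

In case (2), the invariant subspace is spanned by $K$ and the class $f$ of a fibre. Write the singular fibres as $e_i+e_i'$, where $1\le i\le n=8-d$, and put $\delta_i=e_i-e_i'$. The $\delta_i$ have square $-4$ and are orthogonal to $K$, to $f$ and to each other. As $\Pic\Sol_0$ has rank $n+2$, they form a basis of the orthogonal complement of the invariant subspace. Thus
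$$-w^2=\frac14\sum_{i=1}^n(D\cdot\delta_i)^2,\qquad D\cdot\delta_i\equiv D\cdot f\pmod2 .$$
If $D\cdot f$ is even, then $-w^2$ is a positive integer. If it is odd, then $-w^2\ge n/4\ge1$.
\end{proof}

\section{Filtration lemmas for rigid sheaves}

An object $M$ is {\sf rigid} if $\Ext^1(M,M)=0$. An object $M$ on $\Sol$ is {\sf invariant} if $\sigma^*M\cong M$ for all $\sigma\in\Gamma$. A {\sf rational curve} is an integral curve whose normalization is $\PP^1$. We consider the following condition on a surface $X$ over an algebraically closed field:
\begin{equation}\tag{$*$}
K_X\cdot C<0\quad\text{for every rational curve }C\subset X .
\end{equation}

In this section we decompose invariant rigid objects when $\Sol$ satisfies $(*)$. The method of applying Mukai's lemma to Harder--Narasimhan filtrations is that of Kuleshov and Orlov \cite{KO} and Kuleshov \cite{Ku}, who work with anticanonical surfaces. Here $-K$ need not be effective, and we must keep track of $\Gamma$.

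All sheaves in this section are coherent sheaves on $\Sol$, and $\omega$ is the canonical sheaf. Serre duality reads $\Ext^2(B,A)\cong\Hom(A,B\otimes\omega)^*$.

\begin{lemma}[Mukai \cite{Mu}]\label{lem.mukai}
Let $0\to A\to M\to B\to0$ be an exact sequence of sheaves with $\Hom(A,B)=\Ext^2(B,A)=0$. If $M$ is rigid, so are $A$ and $B$.
\end{lemma}

\begin{proof}
The filtration of $M$ gives a spectral sequence converging to $\Ext^*(M,M)$ whose first page has three columns: $\Ext^*(A,B)$, $\Ext^*(A,A)\oplus\Ext^*(B,B)$ and $\Ext^*(B,A)$. The only differentials meeting $\Ext^1(A,A)\oplus\Ext^1(B,B)$ come from $\Hom(A,B)$ or go to $\Ext^2(B,A)$. So this term is a subquotient of $\Ext^1(M,M)$.
\end{proof}

The following twisting argument is modelled on those used for admissible subcategories by Kawatani and Okawa \cite{KaO} and Pirozhkov \cite{Pi}.

\begin{lemma}\label{lem.support}
If $M$ is a rigid sheaf of pure dimension one, then every component of its support is a rational curve.
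\end{lemma}

\begin{proof}
Regard $M$ as a sheaf on a projective, possibly nonreduced, curve $Z\subset\Sol$. Let $\nu:C\to Z$ be the normalization of a reduced component. The group $\Pic^0_Z$ is smooth and connected, and $\nu^*:\Pic^0_Z\to\Pic^0_C$ is surjective \cite[\S9.2]{BLR}.

Over an \'etale neighbourhood of the origin of $\Pic^0_Z$, the sheaves $M\otimes L$ form a flat family. Since $\Ext^1(M,M)=0$, cohomology and base change shows that the identity of $M$ extends to a family of maps $M\to M\otimes L$ near the origin. After shrinking, these maps are isomorphisms.

Let $V$ be $\nu^*M$ modulo torsion, a vector bundle of some rank $r\ge1$. We have shown that $V\otimes N\cong V$ for all $N$ in a dense subset of $\Pic^0_C$. Taking determinants gives $N^{\otimes r}\cong\cO_C$. An abelian variety has only finitely many $r$-torsion points, so $\Pic^0_C=0$.
\end{proof}

Choose an invariant ample class $H$ on $\Sol$ with $K\cdot H<0$. To obtain one, add a large multiple of the pullback of a line from $\PP^2$, or of a fibre from $\FF_e$, to any ample class, and then sum over the $\Gamma$-orbit. Semistability will mean Gieseker semistability of pure sheaves with respect to $H$, and $p(M)$ is the reduced Hilbert polynomial; see \cite[Ch.~1]{HL}.

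\begin{lemma}\label{lem.ext2}
Assume that $\Sol$ satisfies $(*)$. Let $A$ and $B$ be semistable sheaves with $p(A)\ge p(B)$. Suppose that both are torsion-free, or that both are one-dimensional and supported on rational curves. Then $\Ext^2(B,A)=0$.
\end{lemma}

\begin{proof}
Let $I$ be the image of a nonzero map $A\to B\otimes\omega$. Semistability gives
$$p(I\otimes\omega^{-1})\le p(B)\le p(A)\le p(I).$$
In the torsion-free case, twisting by $\omega^{-1}$ raises the slope by $-K\cdot H>0$. In the one-dimensional case, it preserves the multiplicity and raises the Euler characteristic by $-K\cdot c_1(I)>0$. Either way $p(I\otimes\omega^{-1})>p(I)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.semistable}
Assume that $\Sol$ satisfies $(*)$. Let $M$ be an invariant, rigid, semistable sheaf of dimension one or two. If $G$ is a Jordan--H\"older factor of $M$, then $c_1(G)$ is nearly invariant.
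\end{lemma}

\begin{proof}
Let $\cC$ consist of zero and the semistable sheaves with reduced Hilbert polynomial $p(M)$ that are set-theoretically supported on the support of $M$. It is an abelian category of finite length, its simple objects are its stable sheaves, and it is preserved by $\Gamma$. By Lemmas~\ref{lem.support} and~\ref{lem.ext2}, $\Ext^2_{\Sol}$ vanishes between any two objects of $\cC$. We argue by induction on the length of $M$.

Choose a simple subobject of $M$, and let $\Sigma$ be the $\Gamma$-orbit of its isomorphism class. Let $A\neq0$ be the largest subobject of $M$ whose composition factors all lie in $\Sigma$. Then $A$ and $M/A$ are invariant, and $\Hom(A,M/A)=0$. By Lemma~\ref{lem.mukai} both are rigid. The induction hypothesis covers the factors of $M/A$, so it remains to treat $\Sigma$.

Some member of $\Sigma$ is a subobject of $A$, and some member is a quotient. As $A$ is invariant and $\Sigma$ is a single orbit, every member is both. For $G,G'\in\Sigma$, the vanishing of $\Ext^2$ on $\cC$ now gives surjections
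$$0=\Ext^1(A,A)\twoheadrightarrow\Ext^1(G,A)\twoheadrightarrow\Ext^1(G,G').$$
Hence $\chi(G,G')=\dim\Hom(G,G')$, which is $1$ if $G\cong G'$ and $0$ otherwise. Apply Lemma~\ref{lem.orbit}.
\end{proof}

\begin{prop}\label{prop.rigid}
Assume that $\Sol$ satisfies $(*)$, and let $T\in\sD^b(\coh S)$ be rigid. Then $c_1(P)\in\Lambda(S)$ for every direct summand $P$ of $\Tol$.
\end{prop}

\begin{proof}
Let $M^i$ be the cohomology sheaves of $\Tol$. They are invariant. The spectral sequence
$$E_2^{p,q}=\bigoplus_i\Ext^p(M^i,M^{i+q})\ \Longrightarrow\ \Ext^{p+q}(\Tol,\Tol)$$
is concentrated in the columns $0\le p\le2$. So $E_2^{1,0}=E_\infty^{1,0}=0$, and each $M^i$ is rigid.

Fix $M=M^i$, and let $M_j\subset M$ be the largest subsheaf of dimension at most $j$. Neither $M/M_1$ nor its twist by $\omega$ receives a nonzero map from $M_1$. By Lemma~\ref{lem.mukai}, $M_1$ and $M/M_1$ are rigid. For the same reason $M_0$ and $M_1/M_0$ are rigid. A nonzero rigid sheaf $N$ has $\chi(N,N)>0$, whereas $\chi(M_0,M_0)=0$. So $M_0=0$.

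Let $N$ be one of the pure sheaves $M_1$ and $M/M_1$, and let $A$ be the first step of its Harder--Narasimhan filtration. Then $\Hom(A,N/A)=0$. Lemmas~\ref{lem.support} and~\ref{lem.ext2} give $\Ext^2(B,A)=0$ for each Harder--Narasimhan factor $B$ of $N/A$, so $\Ext^2(N/A,A)=0$. Thus $A$ and $N/A$ are rigid. Repeating this, we find that all Harder--Narasimhan factors of $N$ are rigid. They are invariant because $H$ is invariant and the filtration is unique.

We have cut $\Tol$ into invariant, rigid, semistable sheaves by operations that commute with direct sums. The same operations cut $P$ into direct summands of those sheaves. The class of $P$ in $K_0(\Sol)$ is therefore an integer combination of their Jordan--H\"older factors, and Lemma~\ref{lem.semistable} completes the proof.
\end{proof}

\section{Deforming $S$}

Condition $(*)$ can fail, for example when infinitely near points have been blown up. In this section we remove it by deformation, at the price of assuming $\Ext^2(T,T)=0$.

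The scheme of morphisms $\PP^1\to X$ is locally of finite type, so $(*)$ is unaffected by enlarging the algebraically closed base field. It also passes to generizations: if one geometric fibre of a smooth projective family of surfaces over an irreducible variety satisfies $(*)$, so does the geometric generic fibre. Indeed, a rational curve specializes to a nonzero effective cycle of the same canonical degree, all of whose components are rational \cite[II.2]{Ko}.

For a surface $Y$ over an algebraically closed field, the $n$-fold iterated point blowups of $Y$ are the fibres of a smooth projective family over a smooth irreducible variety \cite{Kl}. Let $Y(n)$ denote the geometric generic fibre, which is the blowup of $Y$ at $n$ independent generic points. The next argument is de Fernex's \cite{dF}; we include it to show that it works in all characteristics.

\begin{lemma}\label{lem.generic}
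The surface $\PP^2(n)$ satisfies $(*)$.
\end{lemma}

\begin{proof}
It is a generization of the blowup $X$ of $\PP^2$ at $n$ independent generic points of a smooth cubic. Let $D\in|-K_X|$ be the strict transform of the cubic. The points and the hyperplane class are linearly independent in $\Pic D$, so $\Pic X\to\Pic D$ is injective. Hence every curve on $X$ meets $D$. A rational curve $C$ is distinct from $D$, so $D\cdot C>0$.
\end{proof}

\begin{prop}\label{prop.deform}
Suppose that $K_S^2\le7$. There is a smooth projective family $\cS$ over a power series ring $R=F[[t_1,\dots,t_m]]$ whose closed fibre is $S$ and whose geometric generic fibre is rational and satisfies $(*)$.
\end{prop}

\begin{proof}
Embed $S$ in $\PP^N_F$ so that $H^1(\cO_S(1))=0$. In the Hilbert scheme of $\PP^N_F$, let $U$ be the locus of smooth geometrically rational surfaces $X$ with $H^1(\cO_X(1))=0$. It is open, by semicontinuity and Castelnuovo's criterion.

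For such an $X$, the Euler sequence gives $H^1(T_{\PP^N}|_X)=0$. Also $H^2(T_X)=H^0(\Omega_X\otimes\omega_X)^*=0$, as one sees by restricting to general lines or fibres over an algebraic closure. So the normal bundle of $X$ has no $H^1$, and $U$ is smooth over $F$. Let $B$ be the connected component of $U$ containing the rational point $[S]$. Let $R$ be the completed local ring at $[S]$, and let $\cS$ be the pullback of the universal family.

The generic point of $\Spec R$ maps to that of $B$. It is therefore enough to find one geometric fibre over $B$ that satisfies $(*)$. Say that a surface over an algebraically closed extension of $F$ {\sf occurs} if, after enlarging its base field, it is isomorphic to a geometric fibre over $B$.

We claim that if an $n$-fold iterated blowup $X$ of $Y$ occurs, then $Y(n)$ occurs. Restrict the family of iterated blowups to the completed local ring of its base at $X$. The line bundle $\cO_X(1)$ lifts to this family because $H^2(\cO_X)=0$. Its $N+1$ coordinate sections lift because $H^1(\cO_X(1))=0$. They embed the family in $\PP^N$, and so define a morphism from its base to $U$. This morphism lands in $B$, which proves the claim.

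Now $\Sol$ occurs, and it is an iterated blowup of some $\FF_e$ at $n\ge1$ points. So $\FF_e(n)$ occurs. If $e\ge1$, the blowup of $\FF_e$ at a point off the negative section is also a blowup of $\FF_{e-1}$, so $\FF_{e-1}(n)$ occurs. Continuing, $\FF_0(n)$ occurs. This surface is a blowup of $\PP^2$, so $\PP^2(n+1)$ occurs, and Lemma~\ref{lem.generic} applies.
\end{proof}

\begin{thm}\label{thm.obstruction}
Let $\pi:S\to S_0$ be a minimal model of degree at most four. Let $T\in\sD^b(\coh S)$ satisfy $\Ext^1(T,T)=\Ext^2(T,T)=0$. Then $\pi_*c_1(P)$ is $\Gamma$-invariant for every direct summand $P$ of $\Tol$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem.lattice}, it suffices to show that $c_1(P)\in\Lambda(S)$. Passing to the perfect closure of $F$ changes none of $\Sol$, $\Tol$ and $\Gamma$, so we assume that $F$ is perfect. Take $\cS\to\Spec R$ as in Proposition~\ref{prop.deform}. Let $F'$ be the fraction field of $R$ and $S'$ the generic fibre.

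Choose a finite Galois extension $L/F$ over which all line bundles on $\Sol$ and the idempotent cutting out $P$ are defined. Then $R_L=R\otimes_FL$ is a complete local domain. Its fraction field $L'$ is Galois over $F'$, with group $\Gal(L/F)$.

Since $H^1(\cO_S)=H^2(\cO_S)=0$, line bundles on $S_L$ lift uniquely to $\cS_{R_L}$. We obtain a homomorphism
$$\theta:\Pic\Sol=\Pic S_L\cong\Pic\cS_{R_L}\longrightarrow\Pic\Sol'$$
that preserves intersection numbers. Its source and target are unimodular of the same rank, so $\theta$ is an isomorphism. The absolute Galois group of $F'$ therefore acts on $\Pic\Sol'$ through its quotient $\Gal(L'/F')=\Gal(L/F)$, and $\theta$ is equivariant. Hence
\begin{equation}\label{eq.Lambda}
\theta(\Lambda(S))=\Lambda(S').
\end{equation}

The obstructions to lifting $T$ over the successive infinitesimal neighbourhoods of $S$ in $\cS$ lie in direct sums of copies of $\Ext^2(T,T)=0$, and a compatible system of lifts algebraizes \cite[Thm.~3.1.1 and Prop.~3.6.1]{Li}. So $T$ is the derived restriction of a perfect complex $\cT$ on $\cS$. Its generic fibre $T'$ is rigid, by semicontinuity.

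Since $\Ext^1(T,T)=0$, cohomology and base change shows that $\End(\cT_{R_L})\to\End(T_L)$ is surjective. The source is a finite algebra over a complete local ring, so idempotents lift. Thus $P$ lifts to a direct summand of $\cT_{R_L}$. The geometric generic fibre $P'$ of this lift is a direct summand of $\Tol'$, and taking determinants gives $c_1(P')=\theta(c_1(P))$.

Proposition~\ref{prop.rigid}, applied over $F'$, gives $c_1(P')\in\Lambda(S')$. By \eqref{eq.Lambda}, $c_1(P)\in\Lambda(S)$.
\end{proof}

\section{Tilting bundles and the main theorem}

We now construct tilting bundles in the remaining cases and prove the classification.

By the theorem of Ravenel and Neeman (see \cite[\S4]{BSS}), $T$ generates $\sD^b(\coh S)$ if and only if $\RHom(T,M)\ne0$ for every nonzero $M\in\sD(\Qcoh S)$. Neither pullback nor pushforward along a field extension kills a nonzero object. Together with flat base change, this shows that an object is silting if and only if it is so after a field extension.

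\begin{lemma}\label{lem.minimal}
A minimal geometrically rational surface $S_0$ of degree at least five has a tilting bundle.
\end{lemma}

\begin{proof}
Put $X=(S_0)_{F^s}$. It is enough to find a tilting bundle $M$ on $X$ whose isomorphism class is fixed by all automorphisms of $X$, including semilinear ones. Such an $M$ is defined over a finite Galois extension $L/F$. Its pushforward from $(S_0)_L$ to $S_0$ becomes $M^{\oplus[L:F]}$ over $F^s$, and so is tilting. We go through the list in Theorem~\ref{thm.class}.

On $\PP^2$ take Beilinson's bundle $\cO\oplus\cO(1)\oplus\cO(2)$. On $\FF_e$ take the standard tilting bundle $\cO\oplus\cO(f)\oplus\cO(s)\oplus\cO(s+f)$, where $f$ is a fibre and $s$ is a section with $s^2=e$. In degree six take the bundle of \cite{BSS}: up to multiplicities it is the sum of $\cO$, the three line bundles defining conic fibrations, and the two defining contractions to $\PP^2$. Each of these sets of line bundles is intrinsic to $X$.

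In degree five we use the three-block collection of Karpov and Nogin \cite{KN}, as in \cite{AB}. Here is a verification valid in all characteristics. Let $h$ be the pullback of a line and $e_1,\dots,e_4$ the exceptional curves. Put
$$f=2h-\textstyle\sum e_i,\qquad h_0=h,\qquad h_i=f+e_i\quad(1\le i\le4).$$
The five classes $h_i$ are all the classes of square $1$ and anticanonical degree $3$, so they form an intrinsic set. The subcategory generated by $\cO$, $\cO(f)$ and the $\cO(h_i)$ contains each $\cO_{e_i}$, and hence $\cO(2h)$. By Orlov's blowup formula \cite{Or} it is all of $\sD^b(\coh X)$.

The classes $f$, $h_i$ and $e_i$ have no higher cohomology, and their negatives have no cohomology. If $D$ is $h_i-h_j$ with $i\ne j$, or $\pm(f-h_0)$, then neither $D$ nor $K-D$ is effective. By Riemann--Roch, the only nonzero cohomology group of such a $D$ is the one-dimensional space $H^1(\cO(f-h_0))$. Let
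$$0\to\cO(f)\to W\to\cO(h_0)\to0$$
be the nonsplit extension. Then $\RHom(\cO(h_0),W)=\RHom(W,\cO(f))=0$, and the long exact sequences show that $(\cO,W,\cO(h_0),\dots,\cO(h_4))$ is a full strong exceptional collection. The subcategory generated by $W$ is determined by the other members, so $W$ is intrinsic too. Take $M$ to be the sum of the collection.
\end{proof}

The next lemma is a case of \cite[Thm.~1.1]{Ba}. For a point on a surface it takes a single mutation.

\begin{lemma}\label{lem.blowup}
Let $\pi:S\to Y$ be the blowup of a closed point with separable residue field. If $Y$ has a tilting bundle, so does $S$.
\end{lemma}

\begin{proof}
Let $P$ be the pullback of a tilting bundle on $Y$, and let $E$ be the exceptional divisor. Orlov's formula \cite{Or} shows that $P\oplus\cO_E$ generates $\sD^b(\coh S)$, that $\RHom(\cO_E,P)=0$, and that $P$ and $\cO_E$ have no higher self-extensions. Since $P|_E$ is trivial, $\Ext^i(P,\cO_E)=0$ for $i>0$, and the evaluation map in
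$$0\to V\to P'=\Hom(P,\cO_E)\otimes_FP\to\cO_E\to0$$
is surjective. Its kernel $V$ is locally free because $E$ is a Cartier divisor, and $P\oplus V$ generates.

Let $i>0$. The map $\Hom(P,P')\to\Hom(P,\cO_E)$ is onto, so $\Ext^i(P,V)=0$. Next, $\Ext^i(V,P)\cong\Ext^i(P',P)=0$. Finally, $\Ext^i(V,V)$ embeds in $\Ext^{i+1}(\cO_E,V)\cong\Ext^i(\cO_E,\cO_E)=0$. So $P\oplus V$ is tilting.
\end{proof}

\begin{thm}\label{thm.main}
Let $S$ be a smooth projective geometrically rational surface over an arbitrary field $F$. The following are equivalent:
\begin{enumerate}
\item $S$ has a tilting bundle;
\item there is an $F$-linear exact equivalence $\sD^b(\coh S)\equiv\sD^b(\fmod A)$ for some finite dimensional $F$-algebra $A$;
\item $\sD^b(\coh S)$ has a silting object;
\item every minimal model of $S$ has degree at least five;
\item some minimal model of $S$ has degree at least five.
\end{enumerate}
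\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). For a tilting bundle $T$, the functor $\RHom(T,-)$ is such an equivalence, with $A=\End T$ \cite[Thm.~1.8]{BH}.

(2)$\Rightarrow$(3). Any two objects of $\sD^b(\coh S)$ have only finitely many nonzero Ext groups. Applied to the simple $A$-modules, this shows that $A$ has finite global dimension. So the free module $A$ generates $\sD^b(\fmod A)$ and is silting.

(3)$\Rightarrow$(4). If $T$ is silting, so is $\Tol$. The indecomposable summands of a silting object in a Krull--Schmidt triangulated category form a basis of its Grothendieck group \cite[Thm.~2.27]{AI}. The first Chern classes of the summands of $\Tol$ therefore generate $\Pic\Sol$.

Suppose that $\pi:S\to S_0$ is a minimal model of degree $d\le4$. As $\pi_*$ is surjective, Theorem~\ref{thm.obstruction} shows that $\Gamma$ acts trivially on $\Pic\Sol_0$. But this lattice has rank $10-d\ge6$, and by Theorem~\ref{thm.class} its invariant sublattice has rank at most two. This is a contradiction.

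(4)$\Rightarrow$(5) holds because minimal models exist, and (5)$\Rightarrow$(1) follows from Lemmas~\ref{lem.minimal} and~\ref{lem.blowup}.
\end{proof}

\begin{cor}\label{cor.birational}
If two geometrically rational surfaces are birational over $F$ and one has a tilting bundle, then so does the other. In particular, every $F$-rational surface has a tilting bundle.
\end{cor}

\begin{proof}
A minimal model remains one over the perfect closure of $F$, so by Theorem~\ref{thm.main} we may assume that $F$ is perfect. The two surfaces then have a common iterated blowup, and a minimal model of either is a minimal model of this blowup. Apply the equivalence of (4) and (5) to it.
\end{proof}

\begin{cor}\label{cor.stable}
There is a stably rational surface $S$ over $\QQ$ that has no silting object, although $K_0(\Sol)$ is a permutation $\Gamma$-module.
\end{cor}

\begin{proof}
The surface $y^2+3z^2=x^3-2$ is stably rational \cite{BCSS}. It has a smooth projective model $S_0$ that is a minimal conic bundle with four singular geometric fibres, and hence has degree four. Stable rationality implies that $\Pic\Sol_0\oplus Q$ is a permutation module for some permutation module $Q$.

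For a number field $L$, the Weil restriction of $(S_0)_L$ is unirational, so $S_0$ has infinitely many closed points with residue field $L$. Blowing up suitable closed points therefore gives a surface $S$ with $\Pic\Sol\cong\Pic\Sol_0\oplus Q$. Rank, first Chern class and Euler characteristic identify $K_0(\Sol)$ with the permutation module $\ZZ\oplus\Pic\Sol\oplus\ZZ$. By Theorem~\ref{thm.main}, $S$ has no silting object.
\end{proof}

\end{document}
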